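# The Hausdorff dimension of the graphs of the parameter derivatives of Okamoto's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_a$ be Okamoto's function and $M_{k,a}=\partial^kF_a/\partial a^k$. We prove that the Hausdorff and box dimensions of the graph of $M_{k,a}$ agree for every $k\ge1$ and every $a\in(0,1)$. We show that this is false for $F_a$ itself: the Hausdorff dimension drops at $a=(\sqrt5-1)/2$. We also find the dimension of the set $\{M_{k,a}'=-\infty\}$ for even $k$ and $a<1/2$, disproving a conjecture of Allaart, Dalaklis, Kawamura, Ortiz and Zheng.

## 1. Introduction

For $0<a<1$ put $S_i(y)=r_iy+d_i$, where
$$(r_0,r_1,r_2)=(a,1-2a,a),\qquad (d_0,d_1,d_2)=(0,a,1-a).$$
Okamoto's function $F_a:[0,1]\to[0,1]$ is the continuous solution of $F_a((x+i)/3)=S_i(F_a(x))$, $i=0,1,2$. It is analytic in $a$, and the functions $M_{k,a}=\partial_a^kF_a$ are continuous [1, Proposition 2.1]. Put
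$$s(a)=\begin{cases}1,&a\le 1/2,\\ 1+\log_3(4a-1),&a>1/2.\end{cases}$$

### Known results

Allaart, Dalaklis, Kawamura, Ortiz and Zheng [1, Theorem 2.2] proved that $\dim_B\operatorname{Graph}(M_{k,a})=s(a)$ for all $k\ge0$ and all $a$. I know of no earlier determination of the Hausdorff dimension for any $k\ge1$ and $a>1/2$.

For $k=0$, McCollum claimed that the Hausdorff dimension is always $s(a)$. Allaart [2] pointed out that the proof is incorrect and suggested that exceptions might exist. Bárány and Prokaj [3] proved the formula outside a set of parameters of Hausdorff dimension zero. The recent solution of the exact overlaps conjecture by OpenAI [11] and by Kittle and Kogler [8] gives it for all transcendental $a$; see Section 7.

Małysz [10] computed the dimensions of linear images of graphs of vector-valued fractal interpolation functions. His theorem needs scalar vertical factors and a rank condition. The rank condition fails for $F_a$, and the vertical parts for $(F_a,M_{1,a},\dots,M_{k,a})$ are not scalar.

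### New results

**Theorem A.** *For every $k\ge1$ and every $a\in(0,1)$,*
$$\dim_H\operatorname{Graph}(M_{k,a})=\dim_B\operatorname{Graph}(M_{k,a})=s(a).$$

The hypothesis $k\ge1$ cannot be removed.

**Theorem B.** *For $a=(\sqrt5-1)/2$ we have $\dim_H\operatorname{Graph}(F_a)<s(a)$.*

Thus the exceptional set in [3] is nonempty, and differentiating in the parameter can strictly increase the Hausdorff dimension of the graph. Proposition 7 characterizes all exceptional parameters by an entropy inequality.

For $a<1/2$, [1, Theorem 2.7] gives the dimensions of the sets $\{M'_{k,a}=+\infty\}$ and $\{M'_{k,a}=-\infty\}$, except for the second set when $k$ is even. The authors sketch a lower bound for $k=2$ and $1/8\le a\le3/8$, and conjecture that the dimension is zero when $4\mid k$. We settle the missing case.

**Theorem C.** *For $0<a<1/2$ and every even $k\ge2$,*
$$\dim_H\{x:M_{k,a}'(x)=-\infty\}=\tilde d(a):=-2a\log_3a-(1-2a)\log_3(1-2a).$$

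### Method

On a ternary interval of order $n$, the function $M_{k,a}$ is close to an affine image of $sF_a+M_{1,a}$, with $s$ of order $n$. We first show that the natural measure on the planar curve $(F_a,M_{1,a})$ has dimension at least one for every $a>1/2$ (Sections 3 and 4). The law of $sF_a+M_{1,a}$ looks locally like a scaled copy of the first marginal of this measure convolved with a fibre measure. Since $s$ drifts slowly, Marstrand's theorem applies at most scales, even though $a$ is fixed (Section 5). Section 6 adds up the scales, following the idea of the local entropy averages of Hochman and Shmerkin [6]. The proofs of Theorems A, B and C do not depend on [8, 11].

## 2. Notation

The graph projects onto $[0,1]$, so Theorem A for $a\le1/2$ follows from the box dimension formula. Until Section 8 we fix $a\in(1/2,1)$. For Theorem A only the lower bound remains to be proved. Logarithms and entropies are in base 2, except in Section 3. Constants may depend on $a$ and $k$.

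Put $b=2a-1$ and $\lambda=4a-1=1+2b$. Let $\mathbb P$ be the Bernoulli measure on $\{0,1,2\}^{\mathbb N}$ with weights $p_i=|r_i|/\lambda$, and let $\theta$ be the shift. Put $h=-\sum p_i\log p_i$ and $\chi=-\sum p_i\log|r_i|$. Then
$$h=\chi+\log\lambda,\qquad 0<\chi<\log 3. \tag{1}$$

For a sequence $\omega$ let $x(\omega)=\sum\omega_n3^{-n}$, $F(\omega)=F_a(x(\omega))$ and $M_j(\omega)=M_{j,a}(x(\omega))$. We write $\omega|n$ for the prefix of length $n$. For a word $w=w_1\dots w_n$, let $[w]$ be its cylinder, $p_w=\mathbb P([w])$, and $S_w(y)=S_{w_1}\circ\dots\circ S_{w_n}(y)=r_wy+d_w$. Define the stopping times
$$\tau(T)=\min\{n:|r_{\omega|n}|\le2^{-T}\}.$$
For $T\ge1$, $\tau(T)$ lies between two positive constant multiples of $T$.

Let $\nu$ be the law of $F$. It is symmetric about $1/2$. It has no atoms: otherwise the finite set of heaviest atoms would be invariant under the expanding maps $S_i^{-1}$, which have different fixed points.

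The vector $Z=(F,M_1)$ satisfies $Z(i\omega)=\Psi_iZ(\omega)$, where
$$\Psi_0(y,z)=(ay,\ az+y),\qquad \Psi_1(y,z)=(a-by,\ 1-2y-bz),$$
$$\Psi_2(y,z)=(ay+1-a,\ az+y-1).$$

Suppose $w$ has length $n$ and contains $l$ ones. Then $r_w=a^{n-l}(1-2a)^l$ and
$$\sigma_w:=\frac{\partial_ar_w}{r_w}=\frac{n-l}a+\frac{2l}b\in[n,2n/b].$$
Every $a$-derivative of $\sigma_w$ is $O(n)$, so $\partial_a^jr_w=r_w\sigma_w^j(1+O(1/n))$ for each fixed $j$.

Fix $k\ge1$ and differentiate $F(w\omega)=d_w+r_wF(\omega)$ $k$ times. For large $n$, put $R_w=k\,\partial_a^{k-1}r_w$ and $s_w=\partial_a^kr_w/R_w$. Leibniz's rule gives, uniformly in $w$ and $\omega$,
$$M_k(w\omega)=\partial_a^kd_w+R_w\big(s_wF(\omega)+M_1(\omega)+O(1/n)\big), \tag{2}$$
$$s_w=\frac{\sigma_w}k+O(1),\qquad \tfrac12|r_w|\le|R_w|\le Cn^k|r_w|,\qquad |R_{wi}|\ge\tfrac b2|R_w|. \tag{3}$$
It also gives, for all $n\ge1$,
$$\operatorname{diam}M_k([w])\le Cn^k|r_w|. \tag{4}$$

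## 3. Recovering the first digit from $Z$

**Proposition 1.** *For every $a\in(1/2,1)$ we have $H(\omega_1\mid Z)\le\log\lambda$.*

The statement does not depend on the base. In this section entropies, $h$ and $\chi$ are taken with natural logarithms. We use Gibbs' inequality: if $Q(i\mid z)\ge0$ and $\sum_iQ(i\mid z)\le1$, then
$$H(\omega_1\mid Z)\le\mathbb E[-\ln Q(\omega_1\mid Z)]. \tag{5}$$
Let $J=[1-a,a]$. The three intervals $S_i[0,1]$ are $[0,a]$, $J$ and $[1-a,1]$. So $F$ determines $\omega_1$ when $F\notin J$.

### 3.1. The range $0<b\le0.28$

Let $\Phi(y)=(y\ln y)/(a\ln a)$ on $[0,1]$. This function is concave, and
$$\Phi(0)=\Phi(1)=0,\qquad \Phi(a)=1,\qquad \Phi(ay)=a\Phi(y)+y.$$

**Lemma 2.** *We have $-\Phi(1-F)\le M_1\le\Phi(F)$.*

*Proof.* The closed region $\{0\le y\le1,\ -\Phi(1-y)\le z\le\Phi(y)\}$ contains $Z(0^\infty)=(0,0)$. By continuity it suffices to show that each $\Psi_i$ preserves it. The involution $(y,z)\mapsto(1-y,-z)$ preserves the region and conjugates $\Psi_i$ to $\Psi_{2-i}$. So we need only check the upper inequality for each image.

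For $\Psi_0$ we have $az+y\le\Phi(ay)$.

For $\Psi_2$, concavity gives $\Phi(ay)-\Phi(ay+1-a)\le\Phi(a)-\Phi(1)=1$. Hence $az+y-1\le\Phi(ay+1-a)$.

For $\Psi_1$ put $t=1-y$. It suffices to show that
$$f(t):=\Phi(1-a+bt)-b\Phi(t)-2t+1\ge0\qquad(0\le t\le1).$$
This holds because $f(1)=0$, $f'(1)=b/a-2<0$, and
$$f''(t)=\frac b{a\ln(1/a)}\Big(\frac1t-\frac b{1-a+bt}\Big)>0.\qquad\square$$

By Lemma 2, $\omega_1=2$ implies $M_1\le\Phi(F-1+a)-1$. By symmetry, $\omega_1=0$ implies $M_1\ge1-\Phi(a-F)$. If a value $(y,z)$ of $Z$ were compatible with both digits, then
$$2\le\Phi(y-1+a)+\Phi(a-y)\le2\Phi(b/2).$$
But $\Phi(b/2)<1$, because
$$\tfrac b2\ln\tfrac2b\le0.14\ln\tfrac1{0.14}<0.28<0.64\ln\tfrac1{0.64}\le a\ln\tfrac1a.$$
So each value of $Z$ is compatible with at most one of the digits $0$ and $2$.

**Lemma 3.** *Let $G(t)=\nu[0,t]$ and $t_0=b/a$. If $b\le0.28$, then $G(t_0)/t_0\le1.1+t_0$.*

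*Proof.* Note that $t_0<1/2$. If $t_0>1-a$, then $t_0>0.36$ and $G(t_0)/t_0\le1/0.72<1.1+t_0$. So assume $t_0\le1-a$.

For $t\le1-a$ we have
$$G(t)=\tfrac a\lambda G(t/a). \tag{6}$$
Let $\Delta=\sup_{[0,1]}|G(t)-t|$. By (6), on $[0,1-a]$ we have $|G(t)-t|\le(a\Delta+2b(1-a))/\lambda$. The interval $[1-a,1/2]$ has length $b/2$, and $G(1/2)=1/2$. Monotonicity and symmetry therefore give
$$\Delta\le\frac{a\Delta+b(1-b)}\lambda+\frac b2,\qquad\text{that is,}\qquad\Delta\le\frac{3b}{1+3b}.$$

We claim that $G(t)/t\le(1+9b)/(1+3b)$ on $(0,1]$. For $t\ge1/2$, use $G(t)/t\le1+2\Delta$. On $[1-a,1/2]$ we have the smaller bound $1/(1-b)$. The remaining $t$ are covered by iterating (6).

One more application of (6) gives
$$\frac{G(t_0)}{t_0}\le\frac{1+9b}{(1+2b)(1+3b)}\le1+\frac{4b}{1+5b}\le1.1+\frac{2b}{1+b}=1.1+t_0.$$
The last inequality is equivalent to $65b^2-14b+1\ge0$, and this quadratic has negative discriminant. $\square$

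Now apply (5). When $F\notin J$, let $Q$ be the point mass at the correct digit. When $F\in J$, give weight $1/3$ to the digit $1$ and weight $2/3$ to the compatible outer digit, if there is one. Then
$$H(\omega_1\mid Z)\le\frac b\lambda\ln3+\frac{2a}\lambda G(t_0)\ln\frac32\le\frac b\lambda\Big(\ln3+2(1.1+t_0)\ln\frac32\Big).$$
Since $\ln3<1.099$ and $2\ln(3/2)<0.811$, this is at most
$$\frac b\lambda(2+t_0)=\frac{2(\lambda-1)}{\lambda+1}\le\ln\lambda.$$

### 3.2. A linear estimator

Put $\xi=\omega_1-1$ and $q=\mathbb E\xi^2=(1+b)/\lambda$. Let $U=(2F-1)/(1-a)$ and $V=\partial_aU$, where $\omega$ is held fixed. Both are affine functions of $Z$, and both have mean zero by symmetry. With $r=r_{\omega_1}$ and $\dot r=\partial_ar$,
$$U=\xi+r\,U\circ\theta,\qquad V=r\,V\circ\theta+\dot r\,U\circ\theta. \tag{7}$$
Direct calculation gives
$$A:=1-\mathbb Er^2=\frac{(3+5b)(1-b^2)}{4\lambda},\qquad\beta:=\mathbb Er\dot r=\frac{1+2b+5b^2}{2\lambda},\qquad\gamma:=\mathbb E\dot r^2=\frac{1+5b}\lambda,$$
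and $\beta^2+\gamma A=(1+3b)^2/\lambda^2$. From (7) and independence,
$$\mathbb E\xi U=q,\quad\mathbb E\xi V=0,\quad\mathbb EU^2=\frac qA,\quad\mathbb EUV=\frac{q\beta}{A^2},\quad\mathbb EV^2=\frac{q(2\beta^2+\gamma A)}{A^3}.$$

Let $L$ be the orthogonal projection of $\xi$ onto the span of $U$ and $V$. Then
$$\mathbb E\xi L=\mathbb EL^2=\frac{q^2}{\mathbb EU^2-(\mathbb EUV)^2/\mathbb EV^2}=qA(1+B^2),\qquad B=\frac{1+2b+5b^2}{2(1+3b)}.$$
The mean square error is $D(b)=\mathbb E(\xi-L)^2=q(1-A(1+B^2))$. Expanding,
$$D(b)=\frac{1+20b+80b^2+148b^3+202b^4+300b^5+360b^6+300b^7+125b^8}{16(1+10b+37b^2+60b^3+36b^4)}.$$

### 3.3. The range $0.28\le b\le0.6$

We claim that
$$D(b)\le\tfrac1{16}+0.27b\ \text{ on }[0.28,0.4],\qquad D(b)\le0.42b\ \text{ on }[0.4,0.6]. \tag{8}$$
Subtract $D$ from each right side and multiply by the denominator of $D$. The resulting polynomials have coefficients, in increasing degree,
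$$(0,\,-5.68,\,0.2,\,71.84,\,93.2,\,-144.48,\,-360,\,-300,\,-125),$$
$$(-1,\,-13.28,\,-12.8,\,100.64,\,201.2,\,-58.08,\,-360,\,-300,\,-125).$$
Each is negative for small and for large $b>0$, and has at most two positive roots by Descartes' rule. So the set of $b>0$ where it is positive is an interval, and it suffices to check (8) strictly at the endpoints. There $D(0.28)<0.1373$, $D(0.4)<0.1657$ and $D(0.6)<0.2481$. This proves (8).

By Poisson summation, the function $y\mapsto\sum_{n\in\mathbb Z}e^{-2(n-y)^2}$ has positive Fourier coefficients. Its maximum is therefore $\vartheta=\sum_ne^{-2n^2}=1.2713\ldots$, and $\ln\vartheta<0.241$. Use (5) with $Q(i\mid Z)=e^{-2(i-1-L)^2}/\vartheta$ when $F\in J$, and with the correct point mass otherwise. This gives
$$H(\omega_1\mid Z)\le2D(b)+0.241\,\nu(J). \tag{9}$$

If $a^n\le2(1-a)$, then $S_0^n[0,1/2]\subset[0,1-a]$. By symmetry, $\nu(J)\le1-(a/\lambda)^n$. Taking $n=1$ gives $\nu(J)\le0.6$ for $b\le1/3$. Taking $n=2$ gives $\nu(J)\le1-(7/18)^2<0.85$ for $b\le0.4$. With (8) and (9) we obtain the following bounds.

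| Range of $b$ | Bound for $H(\omega_1\mid Z)$ | Its endpoint values | Lower bounds for $\ln(1+2b)$ there |
|---|---|---|---|
| $[0.28,1/3]$ | $0.27+0.54b$ | $0.4212,\ 0.45$ | $0.4446,\ 0.5108$ |
| $[1/3,0.4]$ | $0.33+0.54b$ | $0.51,\ 0.546$ | $0.5108,\ 0.5877$ |
| $[0.4,0.6]$ | $0.241+0.84b$ | $0.577,\ 0.745$ | $0.5877,\ 0.7884$ |

Since $\ln(1+2b)$ is concave, the proposition holds throughout these intervals.

### 3.4. The range $0.6\le b<1$

Since $q\ge1/3$, comparing Taylor coefficients gives $\mathbb Ee^{t\xi}=1-q+q\cosh t\le e^{qt^2/2}$. So we may use
$$Q(i\mid Z)=p_i\exp\Big(\frac{(i-1)L}q-\frac{L^2}{2q}\Big)$$
in (5). This gives $H(\omega_1\mid Z)\le h-\frac12A(1+B^2)$.

The inequality $B\ge5/7$ is equivalent to $(5b-3)(7b+1)\ge0$, so $1+B^2\ge3/2$. By (1), it remains to show that $\chi\le3A/4$. Using $-t\ln t\le(1-t^2)/2$ on $(0,1]$,
$$\lambda\chi=-2a\ln a-b\ln b\le\frac{(1-b)(5+3b)}4\le\frac{3(3+5b)(1-b^2)}{16}=\frac{3\lambda A}4.$$
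The second inequality is equivalent to $15b^2+12b-11\ge0$, which holds for $b\ge0.6$. Proposition 1 is proved. $\square$

## 4. The marginal and the fibres

For a measure $\mu$, let $\dim\mu$ be its lower Hausdorff dimension: the infimum of $\dim_HE$ over Borel sets with $\mu(E)>0$. Let $\nu^y$ be the conditional law of $M_1$ given $F=y$.

**Lemma 4.** *For $\nu$-almost every $y$ we have $\dim\nu+\dim\nu^y\ge1$.*

*Proof.* The argument is of Ledrappier–Young type; compare [4]. Let $(Y,Y')$ be either $(0,F)$ or $(F,Z)$. Put $\eta=H(\omega_1\mid Y)$ and $\eta'=H(\omega_1\mid Y')$. We show that the conditional law of $Y'$ given $Y$ almost surely has dimension at least $(\eta-\eta')/\chi$. The two bounds add up to $(h-H(\omega_1\mid Z))/\chi$, which is at least $1$ by Proposition 1 and (1).

Let $\mathbb P^y$ be $\mathbb P$ conditioned on $Y=y$, and put $g(i\mid y)=\mathbb P^y([i])$. Given $\omega|j$, the variables $Y$ and $Y\circ\theta^j$ determine each other. Also $\theta^j\omega$ is independent of $\omega|j$. The chain rule and the ergodic theorem therefore give, almost surely,
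$$\mathbb P^{Y(\omega)}([\omega|n])=\prod_{j=0}^{n-1}g\big(\omega_{j+1}\mid Y(\theta^j\omega)\big)=2^{-n\eta+o(n)}.$$

Fix $\varepsilon>0$. Choose a strictly positive probability vector $Q(\cdot\mid z)$, continuous in $z$, with $\mathbb E[-\log Q(\omega_1\mid Y')]<\eta'+\varepsilon$. To obtain it, approximate the true conditional probabilities in $L^1$ by continuous ones, and mix in a small multiple of the uniform vector.

Write $Y'(w\omega)=\Gamma_wY'(\omega)$, where $\Gamma_w$ is $S_w$ or the corresponding composition of the $\Psi_i$. In the second case its linear part is $r_w\left(\begin{smallmatrix}1&0\\ \sigma_w&1\end{smallmatrix}\right)$. In both cases $\operatorname{Lip}(\Gamma_w^{-1})\le(1+\sigma_w)/|r_w|$. For each $z$,
$$Q_n(w\mid z)=\prod_{j=0}^{n-1}Q\big(w_{j+1}\mid\Gamma_{w|j}^{-1}z\big)$$
is a probability vector on words of length $n$.

Let $E_N$ be the set of $\omega$ such that, for all $n\ge N$,
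$$\mathbb P^{Y(\omega)}([\omega|n])\le2^{-n(\eta-\varepsilon)},\qquad Q_n(\omega|n\mid Y'(\omega))\ge2^{-n(\eta'+\varepsilon)},\qquad\max_{j\le n}\operatorname{Lip}(\Gamma_{\omega|j}^{-1})\le2^{n(\chi+\varepsilon)}.$$
By the ergodic theorem these sets increase to a set of full measure.

Suppose $\omega\in E_N$ and $|Y'(\omega)-z|\le2^{-n(\chi+2\varepsilon)}$. Then $\Gamma_{\omega|j}^{-1}z$ is within $2^{-\varepsilon n}$ of $Y'(\theta^j\omega)$ for all $j\le n$. Since $\log Q$ is uniformly continuous on bounded sets, $Q_n(\omega|n\mid z)\ge2^{-n(\eta'+2\varepsilon)}$ once $n$ is large. For given $z$, at most $2^{n(\eta'+2\varepsilon)}$ words satisfy this. Hence, for almost every $y$, all large $n$ and all $z$,
$$\mathbb P^y\big(E_N\cap\{|Y'-z|\le2^{-n(\chi+2\varepsilon)}\}\big)\le2^{-n(\eta-\eta'-3\varepsilon)}.$$
Apply the mass distribution principle, and let $N\to\infty$ and then $\varepsilon\to0$. $\square$

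## 5. The entropy of $sF+M_1$ for large $s$

For a bounded real random variable $X$ put
$$H_m(X)=H\big(\lfloor2^mX\rfloor\bigm|\lfloor X\rfloor\big)\in[0,m].$$
We use two standard properties.

* **(E1)** $H_m$ is concave in the law of $X$.
* **(E2)** Let $X'=cX+d+\zeta$, where $c,d$ are constants, $K^{-1}\le|c|\le K$ and $\mathbb P(|\zeta|>K2^{-m})\le1/m$. Then $|H_m(X')-H_m(X)|\le C(K)$.

To see (E2), condition on whether $|\zeta|\le K2^{-m}$. This changes each entropy by at most one bit. The bad event contributes at most one bit. On the good event, at each of the two scales, the cells of $X$ and $X'$ determine each other up to boundedly many choices.

For $s>0$ define
$$e_m(s)=\sup_{|s'-s|<2^{-m}s}\Big(1-\frac1mH_m(s'F+M_1)\Big)\in[0,1].$$
This function is lower semicontinuous, hence measurable.

**Proposition 5.** $\displaystyle\lim_{m\to\infty}\limsup_{T\to\infty}\frac1T\int_0^Te_m(s)\,ds=0.$

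*Proof.* Let $\gamma_m(t,y)=1-H_m(tX+Y)/m$, where $X\sim\nu$ and $Y\sim\nu^y$ are independent. By Lemma 4, $\dim(\nu\times\nu^y)\ge1$ for almost every $y$.

Marstrand's theorem for measures [7] says that if a planar measure has lower Hausdorff dimension at least one, then almost all of its orthogonal projections have lower Hausdorff dimension one. Lower entropy dimension is at least lower Hausdorff dimension, by Fatou's lemma. So $\gamma_m(t,y)\to0$ for almost every $(t,y)$, and
$$\varepsilon_m:=\int\!\!\int_{-2}^2\gamma_m(t,y)\,dt\,d\nu(y)\longrightarrow0.$$

Let $g(y,\cdot)$ be the quantile function of $\nu^y$; we may take $g$ bounded and Borel. Let $\omega,\omega'\sim\mathbb P$ and a uniform variable $W\in(0,1)$ be independent. For an integer $i\ge1$ put $u=\omega|\tau(i)$ and $\tilde\omega=u\omega'$. Then $\tilde\omega\sim\mathbb P$, so
$$\big(F(\tilde\omega),\,g(F(\tilde\omega),W)\big)\ \text{ has the same law as }\ (F,M_1).$$

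The sequences $\omega$ and $\tilde\omega$ have the same law and share at least $ci$ initial digits, for a constant $c>0$. The function $(\omega,W)\mapsto g(F(\omega),W)$ can be approximated in $L^1$ by functions of $W$ and finitely many digits. Therefore
$$\mathbb E\,|g(F(\tilde\omega),W)-g(F(\omega),W)|\to0\qquad(i\to\infty). \tag{10}$$

Fix $m$. Let $s\in[2^i,2^{i+1}]$ and $|s'-s|<2^{-m}s$. Since $b2^{-i}<|r_u|\le2^{-i}$, we have $|(s'-s)r_u|\le2^{1-m}$. Thus $s'F+M_1$ has the same law as
$$s'd_u+sr_uF(\omega')+g(F(\omega),W)+\zeta,$$
where, by (10), $\mathbb P(|\zeta|>3\cdot2^{-m})\le1/m$ for all $i\ge i_0(m)$.

Remove $\zeta$ by (E2), and then condition on $\omega$ by (E1). Given $\omega$, the first term is constant, while $F(\omega')$ and $g(F(\omega),W)$ are independent with laws $\nu$ and $\nu^{F(\omega)}$. Hence
$$e_m(s)\le\mathbb E\,\gamma_m(sr_u,F(\omega))+C/m$$
with an absolute constant $C$. Integrate in $s$, substituting $t=sr_u$ for each $\omega$:
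$$2^{-i}\int_{2^i}^{2^{i+1}}e_m(s)\,ds\le\frac{\varepsilon_m}b+\frac Cm\qquad(i\ge i_0(m)).$$
Summing over $i$ shows that the upper limit in the proposition is at most $2(\varepsilon_m/b+C/m)$. $\square$

## 6. Proof of Theorem A

For $j\ge1$ let $u_j=\omega|\tau(j^2)$, and let $\mathcal F_j$ be the $\sigma$-algebra generated by $u_j$. These $\sigma$-algebras increase. Put $L_j=(j+1)^2-j^2$. Let $\mu_j$ be the conditional law of $M_k$ given $\mathcal F_j$, and let $\mathcal E_j$ be its entropy with respect to the dyadic intervals of length $2^{-(j+1)^2}$.

**Lemma 6.** *Almost surely, $\displaystyle\limsup_{N\to\infty}N^{-2}\sum_{j<N}(L_j-\mathcal E_j)\le0$.*

*Proof.* By the strong law, $\tau(T)/T\to1/\chi$ and $\sigma_{\omega|n}/n$ tends to a positive constant. By (3) there is thus a constant $c_0>0$ with $s_{u_j}/j^2\to c_0$ almost surely. Fix such an $\omega$, fix $m$, and let $j$ be large.

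Let $t\in[j^2,(j+1)^2]$ be an integer. Partition $[u_j]$ into the cylinders of the minimal extensions $v$ of $u_j$ with $|R_v|\le2^{-t}$, allowing $v=u_j$. By (3),
$$\tfrac b2\,2^{-t}\le|R_v|\le2^{-t}.$$
Every extension $v'$ of $u_j$ satisfies $|R_{v'}|\le C|v'|^ka^{|v'|-|u_j|}2^{-j^2}$. Hence $|v|-|u_j|=O(j)$, and so $s_v=s_{u_j}+O(j)$. For large $j$ it follows that $|s_v-c_0T|<2^{-m}c_0T$ for all these $v$ and all real $T\in[j^2,(j+1)^2]$.

Let $X\sim\mu_j$. For large $j$, the error $O(1/|v|)$ in (2) is below $2^{-m}$. So (2), (E1) and (E2) give
$$H_m(2^tX)\ge\min_vH_m(s_vF+M_1)-C\ge m-m\,e_m(c_0T)-C,$$
with $C$ independent of $m$. Sum over $t=j^2,j^2+m,\dots$ with $t+m\le(j+1)^2$, using the chain rule, and then average over $T$. We obtain
$$L_j-\mathcal E_j\le m+\frac{CL_j}m+\int_{j^2}^{(j+1)^2}e_m(c_0T)\,dT.$$
Now sum over $j<N$, divide by $N^2$, and let $N\to\infty$ and then $m\to\infty$. Proposition 5 completes the proof. $\square$

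### From entropy to the mass of balls

By (4) there is $C_1\ge1$ such that
$$\operatorname{diam}M_k([u_j])\le\rho_j:=C_1j^{2k}2^{-j^2}.$$
Let $y_j=M_k(u_j0^\infty)$. Writing $B(y,\rho)=[y-\rho,y+\rho]$, put
$$\psi_j=\mu_j\big(B(y_{j+1},5\rho_{j+1})\big),\qquad X_j=\max\{0,\ L_j+\log\psi_j\}.$$
Then $X_j$ is $\mathcal F_{j+1}$-measurable and $0\le X_j\le L_j$. We claim that
$$\sum_{j<N}X_j=o(N^2)\quad\text{almost surely.} \tag{11}$$

Partition $\mathbb R$ into consecutive intervals of length $6\rho_{j+1}$. Let $m_i$ be their $\mu_j$-masses, and put $m_i^*=m_{i-1}+m_i+m_{i+1}$. Since $\rho_j/\rho_{j+1}\le2^{L_j}$, at most $2^{L_j}$ of the $m_i$ are nonzero. Also $-\sum m_i\log m_i\ge\mathcal E_j-O(\log(j+1))$.

If $M_k(\omega)$ lies in the $i$th interval, then $\psi_j\le m_i^*$. Summing over the $i$ with $m_i>0$,
$$\mathbb E[X_j\mid\mathcal F_j]\le\sum m_i\log(1+2^{L_j}m_i^*)=L_j+\sum m_i\log m_i+\sum m_i\log\frac{2^{-L_j}+m_i^*}{m_i}.$$
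The last sum is at most $\log4$ by Jensen's inequality. So $\mathbb E[X_j\mid\mathcal F_j]\le L_j-\mathcal E_j+O(\log(j+1))$. By Lemma 6, $\sum_{j<N}\mathbb E[X_j\mid\mathcal F_j]=o(N^2)$ almost surely.

The martingale $\sum_jj^{-2}(X_j-\mathbb E[X_j\mid\mathcal F_j])$ is bounded in $L^2$, because $\sum L_j^2/j^4<\infty$. It therefore converges almost surely, and Kronecker's lemma gives (11).

### The mass of squares

Fix a small $\varepsilon>0$ and put
$$j_0=j_0(n)=\Big\lceil\sqrt{(\chi+\varepsilon)n}\Big\rceil,\qquad j_1=j_1(n)=\Big\lfloor\sqrt{(\log3-\varepsilon)n}\Big\rfloor.$$
For large $n$ we have $j_1^2-j_0^2\ge(\log3-\chi-3\varepsilon)n>0$. By (11) and the strong law, there are $n_0$ and a set $E$ with $\mathbb P(E)>0$ on which, for all $n\ge n_0$,
$$p_{\omega|n}\le2^{-n(h-\varepsilon)},\qquad|r_{\omega|n}|>2^{-n(\chi+\varepsilon)},\qquad\sum_{j<j_1(n)}X_j\le\varepsilon n.$$

Fix a large $n$, a point $y\in\mathbb R$, and a word $w$ of length $n$ whose cylinder meets $E$. Since $|r_w|>2^{-j_0^2}$, we have $[w]\in\mathcal F_{j_0}$. Define
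$$A_j=\{|y_j-y|\le2\rho_j\},\qquad\pi_j=\mathbb P(A_{j+1}\mid\mathcal F_j),\qquad\Pi=\prod_{j=j_0}^{j_1-1}\frac{1_{A_{j+1}}}{\pi_j},$$
with $0/0=0$. Successive conditioning gives $\mathbb E[\Pi\mid\mathcal F_{j_0}]\le1$, so $\mathbb E[\Pi\,1_{[w]}]\le p_w$. On $A_{j+1}$ we have
$$\pi_j\le\mu_j\big(B(y,3\rho_{j+1})\big)\le\psi_j\le2^{X_j-L_j}.$$

Suppose $\omega\in E$ and $|M_k(\omega)-y|\le3^{-n}$. For $j\le j_1$ we have $3^{-n}\le\rho_j$, so $\omega\in A_j$. Hence $\Pi(\omega)\ge2^{j_1^2-j_0^2-\varepsilon n}$. Markov's inequality and (1) give
$$\mathbb P\big(E\cap[w]\cap\{|M_k-y|\le3^{-n}\}\big)\le2^{-n(h+\log3-\chi-5\varepsilon)}=(3\lambda)^{-n}2^{5\varepsilon n}.$$

Push $\mathbb P|_E$ forward to the graph by $\omega\mapsto(x(\omega),M_k(\omega))$. A set of diameter at most $3^{-n}$ meets at most three ternary columns of order $n$. So it has mass at most $3(3\lambda)^{-n}2^{5\varepsilon n}$. The mass distribution principle yields
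$$\dim_H\operatorname{Graph}(M_{k,a})\ge\log_3(3\lambda)-5\varepsilon=s(a)-5\varepsilon.$$
Letting $\varepsilon\to0$ proves Theorem A. $\square$

## 7. Okamoto's function itself

Let $H(S_{\omega|n})$ be the Shannon entropy of the random affine map $S_{\omega|n}$. It is subadditive in $n$, so the limit $h_{\rm RW}=\lim_nH(S_{\omega|n})/n$ exists.

**Proposition 7.** *For $a\in(1/2,1)$, we have $\dim_H\operatorname{Graph}(F_a)=s(a)$ if and only if $h_{\rm RW}\ge\chi$.*

*Proof.* The "if" part follows from known results and is not needed for Theorems A–C. By [8, 11], $\dim\nu=\min\{1,h_{\rm RW}/\chi\}$. By the formula of Feng and Hu [4], as used in [3], the image of $\mathbb P$ on the graph has dimension
$$\frac h{\log3}+\Big(1-\frac\chi{\log3}\Big)\dim\nu.$$
This equals $s(a)$ when $\dim\nu=1$.

Now suppose $h_{\rm RW}<\chi$. Fix $N$ with $2\eta:=N\chi-H(S_{\omega|N})>0$. For a possible value $g$ of $S_{\omega|N}$, let $P(g)$ be its probability, $r(g)$ the absolute value of its slope, and $f(g)=\log(P(g)/r(g))$. The mean of $f$ is $2\eta$.

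Cut $\omega$ into blocks of length $N$, and let $f_n(\omega)$ be the sum of $f$ over the maps of the first $n$ blocks. Choose an integer $K$ with $3^{1/K}<\lambda$. Call $\omega$ *$n$-typical* if $|f_n(\omega)-2\eta n|\le\eta n/(2K+1)$. By Hoeffding's inequality this fails with probability at most $2e^{-cn}$, for some $c>0$.

The graph over the ternary interval of a word $w$ is covered by at most $3^{|w|}|r_w|+1=(3\lambda)^{|w|}p_w+1$ squares of side $3^{-|w|}$. So the points coded by sequences that are not $n$-typical are covered by at most
$$2e^{-cn}(3\lambda)^{Nn}+3^{Nn}\quad\text{squares of side }3^{-Nn}. \tag{12}$$

Suppose $\omega$ is both $Kn$-typical and $(K+1)n$-typical. Let $w=\omega|NKn$, and let $g_1,\dots,g_n$ be the maps of the next $n$ blocks. Then $\sum f(g_i)\ge\eta n$, that is, $\prod r(g_i)\le2^{-\eta n}\prod P(g_i)$. The sum of $\prod r(g_i)$ over all such tuples of maps is therefore at most $2^{-\eta n}$, and there are at most $3^{Nn}$ tuples. Since $F(\omega)\in S_wg_1\cdots g_n[0,1]$, the corresponding points are covered by at most
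$$2^{-\eta n}(3\lambda)^{NKn}+3^{N(K+1)n}\quad\text{squares of side }3^{-NKn}. \tag{13}$$

There is $s'<s(a)$ such that, in both (12) and (13), the number of squares times the $s'$th power of their side is summable in $n$. Every point of the graph lies in infinitely many of these covers. Hence the graph has Hausdorff dimension at most $s'$. $\square$

If $a$ is transcendental, an identity $S_w=S_{w'}$ would also hold at $a=1/3$, which forces $w=w'$. Then $h_{\rm RW}=h>\chi$. So all exceptional parameters are algebraic.

### Proof of Theorem B

Let $a=(\sqrt5-1)/2$. Then $1-a=a^2$, $b=a^3$ and $\lambda<3/2$. We show that $h_{\rm RW}<\chi$. The argument adapts Garsia's separation and entropy arguments [5] and a singularity criterion of Lau, Ngai and Rao [9]. Przytycki and Urbański [12] found an analogous dimension drop for Bernoulli convolutions and their graphs.

For an integer $T\ge1$, let $v_T$ be the shortest prefix of $\omega$ with $|r_{v_T}|\le a^T$. Let $g_T=S_{v_T}$, and let $P_T$ be the law of this random map.

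*Separation.* The slope of $g_T$ is $\pm a^e$ with $T\le e\le T+2$. Its translation part is a sum of terms $\pm a^ed$ with distinct exponents $0\le e<T$ and $d\in\{0,a,a^2\}$. So it lies in $\mathbb Z[a]$, and its Galois conjugate, under $a\mapsto-1/a$, is $O(a^{-T})$. A nonzero algebraic integer has norm at least one in absolute value, so distinct translation parts differ by at least $ca^T$. Consequently the intervals $g[0,1]$, for $g$ in the support of $P_T$, have overlap bounded uniformly in $T$. Their number is at most $Ca^{-T}$.

*The measure $\nu$ is singular.* We have
$$S_1(y)=a-a^3y,\qquad S_{022}(y)=S_{200}(y)=a^3y+a^2.$$
All three maps fix $1/2$. Let $J_j$ be the closed interval of length $a^{3j}$ centred at $1/2$. Each of the three maps sends $J_j$ onto $J_{j+1}$, and the three cylinders are disjoint. Therefore
$$\nu(J_j)\ge\kappa^j|J_j|,\qquad\kappa=\lambda^{-1}+2\lambda^{-3}>1.$$

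The event $E_T=\{P_T(g_T)\ge\varepsilon a^T\}$ has probability at least $1-C\varepsilon$, and hence so does $\limsup_TE_T$. Fix $j$. Given $v_T$, the next $j$ digits are all $1$ with probability $p_1^j$. By Lévy's zero–one law, almost every $\omega\in\limsup E_T$ has infinitely many $T$ for which $E_T$ holds and $v_T$ is followed by $1^j$. For such $T$, the interval $I=g_T(J_j)$ contains $F(\omega)$, and
$$\nu(I)\ge P_T(g_T)\,\nu(J_j)\ge\varepsilon\kappa^j|I|.$$
Let $j\to\infty$ and then $\varepsilon\to0$. We see that $\nu$ has infinite upper density at $\nu$-almost every point. By Lebesgue's differentiation theorem, $\nu$ is singular.

*The entropy deficit.* Choose a compact Lebesgue-null set $\Lambda$ with $\nu(\Lambda)\ge1/2$. The maps $g$ for which $g[0,1]$ meets $\Lambda$ have total $P_T$-mass at least $1/2$. Their intervals lie in the $a^T$-neighbourhood of $\Lambda$. By bounded overlap, their number is $\delta_Ta^{-T}$ with $\delta_T\to0$. Thus
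$$H(g_T)\le T\log(1/a)+\tfrac12\log\delta_T+O(1).$$
Fix $T$ with $H(g_T)<T\log(1/a)$, and put $\ell=\mathbb E|v_T|$. Wald's identity gives $T\log(1/a)\le\mathbb E[-\log|r_{v_T}|]=\ell\chi$.

Finally, parse $\omega$ into independent copies of $v_T$. Let $n'$ be the total length of the first $\lfloor n/\ell\rfloor$ of them, so that $\mathbb E|n'-n|=O(\sqrt n)$. The map $S_{\omega|n}$ is determined by the maps of these words, the number $n'$, and the digits between positions $n$ and $n'$. Hence
$$H(S_{\omega|n})\le\frac n\ell H(g_T)+O(\sqrt n).$$
So $h_{\rm RW}\le H(g_T)/\ell<\chi$, and Proposition 7 proves Theorem B. $\square$

## 8. Proof of Theorem C

Let $0<a<1/2$ and let $k\ge2$ be even. Put $\alpha=1-2a$, and let $l_n(x)$ be the number of ones among the first $n$ ternary digits of $x$. We use two results of [1].

1. [1, Lemma 3.4] The increment of $M_{k,a}$ over the ternary interval of order $n$ containing $x$ is
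$$a^{n-l_n-k}\alpha^{l_n-k}\big((\alpha n-l_n)^k+O(n^{k-1})\big).$$
2. [1, Theorem 2.8, case $i=k-1$] There is a nonempty open interval $I$ such that $M_{k,a}'(x)=-\infty$ whenever $(\alpha n-l_n(x))/\sqrt n$ converges to a point of $I$.

*Upper bound.* If $M'_{k,a}(x)=-\infty$, the increments in the first statement are eventually negative. Since $k$ is even, $|\alpha n-l_n|=O(n^{1-1/k})$, so $l_n/n\to\alpha$. The Bernoulli measure with weights $(a,\alpha,a)$ then gives mass $3^{-n\tilde d(a)+o(n)}$ to the ternary interval of order $n$ containing $x$. Billingsley's lemma bounds the dimension by $\tilde d(a)$.

*Lower bound.* Fix $\delta\in I$. Put $\phi(n)=\lfloor\alpha n-\delta\sqrt n\rfloor$, $n_j=\lfloor j^{3/2}\rfloor$, $\ell_j=n_{j+1}-n_j$ and $c_j=\phi(n_{j+1})-\phi(n_j)$. Then
$$\ell_j\to\infty,\qquad\ell_j=o(\sqrt{n_j}),\qquad c_j/\ell_j\to\alpha.$$
Choose $j_*$ so that $0<c_j<\ell_j$ for all $j\ge j_*$. Let $E$ be the set of $x$ whose first $n_{j_*}$ digits are zero and which have exactly $c_j$ ones in positions $(n_j,n_{j+1}]$ for each $j\ge j_*$. On $E$ we have $l_n=\alpha n-\delta\sqrt n+o(\sqrt n)$. So $M'_{k,a}=-\infty$ on $E$, by the second statement.

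By Stirling's formula, the $j$th block can be filled in
$$\binom{\ell_j}{c_j}2^{\ell_j-c_j}=3^{\ell_j(\tilde d(a)+o(1))}$$
ways. Fill the blocks independently and uniformly. Since $n_{j+1}/n_j\to1$, the resulting measure on $E$ gives mass at most $3^{-n\tilde d(a)+o(n)}$ to every ternary interval of order $n$. Hence $\dim_HE\ge\tilde d(a)$. $\square$
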